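# Optimal inference of binary black-hole populations from the stochastic gravitational-wave background without resolving events

Claude

*Autonomous unpublished manuscript*

**Abstract.** Third-generation gravitational-wave detectors will record so many binary black-hole mergers that it is attractive to infer their population from the stochastic background, with no event catalog. Present methods of this kind fit the time-averaged energy spectrum. We prove that nearby sources prevent the resulting errors from falling faster than $T^{-1/3}$ in the observing time $T$, whatever likelihood or emulator is used. The same limit applies to any fixed, non-redundant set of higher moments. We then replace the squared strain with the cosine of the filtered strain. The logarithm of its mean is exactly linear in the population, and its covariance is finite and has a closed form, for signals of any loudness and overlap. A finite bank of filters gives $T^{-1/2}$ errors and asymptotically calibrated confidence regions. As the bank grows, the asymptotic mean squared error converges to the smallest value attainable from the complete strain data, including by a joint fit of all events.

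## 1. Introduction

The Einstein Telescope and Cosmic Explorer are expected to observe about $10^5$ compact-binary signals per year. Their superposition, the stochastic gravitational-wave background (SGWB), depends on the merger rate and the mass distribution [1, 2]. Giarda, Renzini, Pacilio and Gerosa [3] proposed measuring the population from the SGWB alone. They emulate the mean spectrum $\overline\Omega_{\rm GW}(f)$ with a neural network, and add the intrinsic variance of the signal to a Gaussian likelihood with independent frequency bins.

This variance diverges if sources can be arbitrarily close [4, 5]. Zhong et al. [6] compute cumulants of the cross-correlation estimator after imposing $z\ge0.2$ and neglecting interference between events. For pulsar timing arrays, the same divergence produces a $3/2$-stable distribution of power [7, 8]. These works describe the scatter of the spectrum. They do not bound the precision of all estimators built from it.

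More information is available in the strain itself. Mixture likelihoods extract it by marginalizing over one possible merger in each segment [9, 10]. Most recently, Boybeyi, Mandic and Romano [11] wrote the exact likelihood for overlapping mergers as a high-dimensional Fourier integral of the characteristic function, and derived approximate statistics and likelihoods by expanding it. Their practical search [12] keeps at most one merger per segment and needs an expansion order of about half the squared signal-to-noise ratio. Its catalog-informed version treats loud events by separate parameter estimation.

Here we (i) prove a limit on all inference from time-averaged moments, (ii) construct a likelihood whose mean and covariance need no distance cut and no expansion in overlap or loudness, and (iii) prove that it approaches the precision of the complete strain.

The construction measures the characteristic function instead of inverting it. The formula for this function is Campbell's theorem [13], applied to the SGWB in Refs. [11, 14]. Fitting empirical characteristic functions is a classical method that can approach full efficiency [15, 16, 17], and it has been applied to shot noise with pile-up [18]. Our proof of (iii) follows that principle. To our knowledge, result (i), the covariance and error bound of Sec. 4, and the optimality of a catalog-free SGWB estimator for overlapping signals are new.

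Section 2 defines the data and statistics, and Sec. 3 states the assumptions on the population. Section 4 derives the forward model, Sec. 5 gives the inference results, and Sec. 6 discusses their scope. Longer proofs are in the appendices.

## 2. Stochastic gravitational-wave background modeling

### 2.1. Relevant quantities

We measure time in samples. The whitened output of $m$ detectors is

$$
x_t=n_t+\sum_i a_i\,u(t-t_i;\vartheta_i)\in\mathbb R^m,\qquad t=1,\dots,T, \tag{1}
$$

where the $n_t$ are independent standard normal vectors. A source has parameters $\Theta=(a,\vartheta)$. Here $a$ is the inverse luminosity distance, and $\vartheta$ contains the detector-frame masses, spins and angles. The waveform $u$ is uniformly bounded and vanishes outside $[0,D)$, where the integer $D$ bounds the time spent in band.

The events $(t_i,\Theta_i)$ form a Poisson process, independent of the noise, with intensity $dt\,\mu_\Lambda(d\Theta)$. The measure $\mu_\Lambda$ is the total rate times the source distribution, and $\Lambda\in\mathbb R^p$ denotes the population parameters. Two windows of $L$ samples offset by at least $W=L+D$ share no noise and no events, so they are independent.

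The mean spectrum $\overline\Omega_{\rm GW}(f)$ is the integral over $\mu_\Lambda$ of $a^2$ times a function of $f$ and $\vartheta$. Distance therefore enters it through a single moment.

### 2.2. Time-averaged moments

Let $X_j$ be the segments of $L$ samples contained in the data, with starting times spaced by $H$. Consider $K$ statistics

$$
S_k=\sum_j Q_k(X_j), \tag{2}
$$

where $Q_k$ is a homogeneous polynomial of degree $d_k\ge2$. The cross-correlation estimator of $\Omega_{\rm GW}$ in $K$ bins has this form with $d_k=2$, for any taper and segment overlap. Higher degrees give bispectra, trispectra and so on.

We write $P_k(t,\vartheta)$ for the value of $S_k$ on one noiseless source with $a=1$ that arrives at time $t$, away from the ends of the data. It is periodic in $t$ with period $H$.

### 2.3. Filter statistics

A filter $g=(g_s)$ is a nonzero sequence in $\mathbb R^m$ with finite support. For filters supported in a common window of $L$ samples, we define

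$$
y_t=\sum_s g_s\cdot x_{t+s},\qquad 
\hat C_g=\frac1{T'}\sum_t\cos y_t, \tag{3}
$$

where the average runs over the $T'=T-L+1$ available outputs. This costs one convolution per filter and involves no threshold or event identification.

A *bank* is a finite list of filters, no two of which agree up to a time shift and a sign. An infinite list with the same property is *complete* if, for every $L$, the shifts and sign reversals of its members that fit in $L$ samples are dense in $\mathbb R^{mL}$. The filters with rational coefficients, with duplicates removed, are one example. Any preferred filters, such as scaled waveform templates, may be put at the start of the list.

## 3. Population models

The parameters range over a compact convex set $\mathcal D$ with nonempty interior. We use three assumptions.

**(A1) Regularity.** We have $\mu_\Lambda=w_\Lambda\mu_*$, where the fiducial measure $\mu_*$ has finite total rate $R_*$ and satisfies $\mu_*(a>s)\le c\,s^{-3}$. On a neighborhood of $\mathcal D$, the function $\sqrt{w_\Lambda(\Theta)}$ is bounded and Lipschitz in $\Lambda$, uniformly in $\Theta$. Near each $\Lambda$ it is continuously differentiable for almost every $\Theta$. Rotating the polarization angle by $\pi/2$ reverses the sign of $u$ and preserves $\mu_\Lambda$.

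**(A2) Identifiability from a perfect catalog.** Let $\mathcal M_\Lambda$ be the intensity of the nonzero sampled waveforms $(a\,u(s-t;\vartheta))_{s\in\mathbb Z}$ induced by $dt\,\mu_\Lambda$. The map $\Lambda\mapsto\mathcal M_\Lambda$ is one-to-one on $\mathcal D$, and $v\cdot\nabla\mathcal M_\Lambda\ne0$ for every $v\neq0$.

**(A3) Nearby sources.** There are constants $c_0,a_0>0$ and a probability measure $\nu$ such that $\mu_\Lambda\ge c_0a^{-4}da\,\nu(d\vartheta)$ on $a>a_0$, for all $\Lambda\in\mathcal D$.

The tail conditions express the Euclidean volume element at small distance. On bounded mass and redshift ranges, (A1) holds for the Madau–Dickinson parameters of Ref. [3], and for its mass slopes and the fraction, position and width of its peak. It excludes a moving sharp cutoff, so $m_{\max}$ is held fixed. Assumption (A2) concerns noiseless, separated waveforms, and the data depend on $\Lambda$ only through $\mathcal M_\Lambda$. Assumption (A3) is needed only for Theorem 1.

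## 4. Forward model

### 4.1. Ensemble average

The response of a filter to one source, and its saturated time integral, are

$$
\eta_g(\tau;\Theta)=a\sum_s g_s\cdot u(\tau+s;\vartheta),\qquad
\psi_g(\Theta)=\int d\tau\,[1-\cos\eta_g(\tau;\Theta)].
$$

At any distance, $0\le\psi_g\le2W$. Campbell's theorem states that a Poisson process of intensity $\lambda$ satisfies $\mathbb E\exp(i\sum\eta)=\exp\int(e^{i\eta}-1)\,d\lambda$. Sign symmetry removes the imaginary part of the exponent, and the noise contributes a factor $e^{-|g|^2/2}$. Hence

$$
C_g(\Lambda)\equiv\mathbb E_\Lambda\hat C_g=e^{-|g|^2/2-Y_g(\Lambda)},\qquad
Y_g(\Lambda)=\int\psi_g\,d\mu_\Lambda . \tag{4}
$$

This includes all interference between signals, yet $Y_g$ is an integral over a single source.

By dominated convergence, $2Y_{sg}/s^2\to\int d\mu_\Lambda\int d\tau\,\eta_g^2$ as $s\to0$. This limit is the signal power passed by the filter, so weak narrow-band filters recover the ordinary spectrum. At finite $s$, the contribution of a loud source saturates.

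### 4.2. Variance

For a bank $g_1,\dots,g_K$, we label quantities by the filter index and define

$$
\begin{aligned}
A_{kl}(\tau)&=\int d\mu_\Lambda\int ds\,[1-\cos\eta_k(s)][1-\cos\eta_l(s+\tau)],\\
B_{kl}(\tau)&=\sum_s g_{k,s+\tau}\cdot g_{l,s}+\int d\mu_\Lambda\int ds\,\sin\eta_k(s)\sin\eta_l(s+\tau).
\end{aligned}
$$

Both vanish for $|\tau|\ge W$.

**Proposition 1.** *Under (A1), for every $T\ge L$,*

$$
\mathrm{Cov}(\hat C_k,\hat C_l)=\frac{C_kC_l}{T'}\sum_{|\tau|<T'}\Big(1-\frac{|\tau|}{T'}\Big)\Big[e^{A_{kl}(\tau)}\cosh B_{kl}(\tau)-1\Big]. \tag{5}
$$

*The matrix*

$$
\Sigma_{kl}(\Lambda)=\sum_{\tau\in\mathbb Z}\Big[e^{A_{kl}(\tau)}\cosh B_{kl}(\tau)-1\Big] \tag{6}
$$

*is continuous in $\Lambda$ and positive definite. It satisfies $\Sigma\succeq\int\psi\psi^{\mathsf T}d\mu_\Lambda$, where $\psi=(\psi_1,\dots,\psi_K)$.*

*Proof.* Apply Eq. (4) to the outputs $y^k_0\pm y^l_\tau$, and use

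$$
1-\cos(\alpha\pm\beta)=(1-\cos\alpha)+(1-\cos\beta)-(1-\cos\alpha)(1-\cos\beta)\pm\sin\alpha\sin\beta .
$$

This gives $\mathbb E\cos(y^k_0\pm y^l_\tau)=C_kC_l\,e^{A_{kl}(\tau)\mp B_{kl}(\tau)}$. Averaging the two signs and summing over times gives Eq. (5). Continuity follows from (A1).

As functions of two (filter, time) pairs, $A$ and $B$ are Gram kernels. The power series of $e^A\cosh B-1-A$ has nonnegative coefficients, so this kernel is positive semidefinite by the Schur product theorem. Therefore

$$
\Sigma\succeq\sum_\tau A(\tau)=\int d\mu_\Lambda\int_0^1 ds\,\tilde\psi(s)\tilde\psi(s)^{\mathsf T},\qquad
\tilde\psi_k(s)=\sum_{\tau\in\mathbb Z}[1-\cos\eta_k(\tau+s)].
$$

Since $\int_0^1\tilde\psi\,ds=\psi$, Jensen's inequality gives the stated bound.

For strict positivity, take $\xi\in\mathbb R^K$ with $\xi_l\neq0$ and set $f_t=\sum_k\xi_k\cos y^k_t/C_k$. Choose blocks of $3L$ samples separated by gaps of $L$. Condition on all events and on the noise outside the blocks. Up to a constant, $\sum_tf_t$ is then a sum of independent trigonometric polynomials, one in the noise of each block.

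The placement of $g_l$ in the middle third of a block contributes the frequencies $\pm g_l$. Any other placement contributing the same frequencies would lie wholly inside the block and equal $\pm g_l$, which the definition of a bank excludes. Each polynomial is thus nonconstant. By stationarity, all interior blocks have the same positive mean conditional variance. So $\mathrm{Var}\sum_tf_t$ grows linearly in $T$, and $\xi^{\mathsf T}\Sigma\xi>0$. ∎

Equation (6) replaces the sum of detector and intrinsic variances in Ref. [3]. The term linear in $A$ is the Poisson shot noise. The term $B^2/2$ contains the familiar contribution of detector and confusion noise.

### 4.3. Importance sampling

Because Eq. (4) is linear in $\mu_\Lambda$, the reweighting method of Ref. [2] applies. Draw $N$ sources from $\mu_*/R_*$, tabulate $\psi(\Theta_j)$ once, and set

$$
Y^{\rm MC}(\Lambda)=\frac{R_*}{N}\sum_{j=1}^N w_\Lambda(\Theta_j)\,\psi(\Theta_j).
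$$

This estimate is unbiased. With $w_{\max}=\sup w_\Lambda$, Proposition 1 gives

$$
\mathrm{Cov}\,Y^{\rm MC}\preceq\frac{R_*}{N}\int w_\Lambda^2\,\psi\psi^{\mathsf T}d\mu_*\preceq\frac{w_{\max}R_*T}{N}\,\frac{\Sigma}{T}. \tag{7}
$$

We show below that $\Sigma/T$ is the statistical covariance of the measured $Y$. The numerical variance is therefore at most a fraction $w_{\max}R_*T/N$ of the statistical variance, in every direction and for every bank. The corresponding Monte Carlo sum for $\overline\Omega_{\rm GW}$ has infinite variance when distances are drawn from the physical distribution.

Each evaluation costs $O(NK)$ operations, as for a spectrum with $K$ bins. An emulator like that of Ref. [3] can be trained on $Y(\Lambda)$. In what follows, $Y$ is taken to be exact.

## 5. Inference

### 5.1. Methodology

Motivated by Eq. (4), we form the data vector

$$
\hat Y_k=-\ln\max\Big(\hat C_k,\ \tfrac12\min_{\mathcal D}C_k\Big)-\tfrac12|g_k|^2 ,
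$$

where the floor keeps the logarithm defined. We use the Gaussian likelihood $e^{-\chi^2/2}$ with

$$
\chi^2(\Lambda)=T\,[\hat Y-Y(\Lambda)]^{\mathsf T}\,\Sigma(\tilde\Lambda)^{-1}\,[\hat Y-Y(\Lambda)]. \tag{8}
$$

The pilot value $\tilde\Lambda$ minimizes $|\hat Y-Y(\Lambda)|$ over $\mathcal D$, so the covariance is computed only once. Let $\hat\Lambda$ minimize Eq. (8) over $\mathcal D$, and define

$$
F_K=J^{\mathsf T}\Sigma^{-1}J,\qquad J=\partial Y/\partial\Lambda .
$$

To compare methods, fix a unit vector $v$ and a $C^1$ prior density $\pi$ supported in the interior of $\mathcal D$. The mean squared error of an estimator $\hat\theta$ of $v\cdot\Lambda$ is

$$
\mathcal E_T(\hat\theta)=\int d\Lambda\,\pi(\Lambda)\,\mathbb E_\Lambda(\hat\theta-v\cdot\Lambda)^2 .
$$

### 5.2. Inference from the spectrum

We call the statistics (2) *non-redundant* if, for each degree, the responses $P_k$ of that degree are linearly independent under $dt\,\nu(d\vartheta)$. In words, no fixed combination of bins is blind to all nearby binaries. If the responses are analytic in the masses, a combination that is blind to an open set of masses is blind to all of them. The condition then excludes only combinations that respond to no single source.

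Write $\mathrm{TV}_T(\Lambda,\Lambda')$ for the total variation distance between the distributions of $S=(S_1,\dots,S_K)$ under two populations.

**Theorem 1.** *Assume (A1) and (A3), and let $S$ be a fixed non-redundant set of statistics.*

*(a) For each $\epsilon>0$ there is an $h>0$ such that, for all large $T$, we have $\mathrm{TV}_T(\Lambda,\Lambda')\le\epsilon$ whenever $|\Lambda-\Lambda'|\le hT^{-1/3}$. Every estimator computed from $S$ obeys*

$$
\liminf_{T\to\infty}T^{2/3}\,\mathcal E_T>0 .
$$

*(b) Suppose all $d_k=2$. If two fixed populations agree within some positive distance of the observer and give the same mean spectrum, then $\mathrm{TV}_T(\Lambda,\Lambda')\to0$.*

The proof is in Appendix A. The closest sources have $a\sim T^{1/3}$, so their random distances blur the summed power by $T^{2/3}$. This hides a fractional population change of order $T^{-1/3}$.

Part (a) covers every treatment of the spectrum, including an exact non-Gaussian likelihood. Part (b) applies, for example, when distant binaries are moved to higher redshift at fixed detector-frame masses and their number is increased in proportion to the squared luminosity distance. The full distribution of the spectrum asymptotically does no better than a coin toss at detecting such a change.

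### 5.3. Inference from a filter bank

**Theorem 2.** *Assume (A1) and (A2), and use the first $K$ filters of a complete list. There is a finite $K_0$ such that, for every $K\ge K_0$ and every true $\Lambda$ in the interior of $\mathcal D$,*

$$
\sqrt T(\hat\Lambda-\Lambda)\Rightarrow\mathcal N(0,F_K^{-1}),\qquad
\chi^2(\Lambda)-\chi^2(\hat\Lambda)\Rightarrow\chi^2_p .
$$

*Moreover, $T\mathcal E_T(v\cdot\hat\Lambda)\to\int\pi\,v^{\mathsf T}F_K^{-1}v\,d\Lambda$.*

The proof is in Appendix B. It applies to any bank for which $Y$ is one-to-one and $J$ has full rank on $\mathcal D$.

Two further statements hold at finite $T$. First, let $V_T(\Lambda)$ be the covariance matrix (5). The quadratic form $(\hat C-C)^{\mathsf T}V_T^{-1}(\hat C-C)$ has mean exactly $K$ at the true parameters. By Markov's inequality, the values of $\Lambda$ for which it is at most $K/\alpha$ form a confidence region with coverage at least $1-\alpha$.

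Second, Appendix B shows that any two distinct populations have $|C_g(\Lambda)-C_g(\Lambda')|=\delta>0$ for some filter. This includes the pairs in Theorem 1(b). Split the outputs into $W$ classes of independent terms and apply Hoeffding's inequality to each. Choosing the population with the closer mean then errs with probability at most $2W\exp(-\lfloor T'/W\rfloor\delta^2/8)$.

### 5.4. Comparison with the complete strain

Let $I_T$ be the Fisher information of all the data $x_1,\dots,x_T$, with the number and parameters of the events marginalized exactly. Let

$$
I_{\rm cat}=4\int\nabla\sqrt{w_\Lambda}\,(\nabla\sqrt{w_\Lambda})^{\mathsf T}d\mu_*
$$

be the information per unit time in a noiseless catalog of every merger.

**Theorem 3.** *Assume (A1) and (A2). For every complete list and every $\Lambda\in\mathcal D$, the matrices $F_K$ increase to*

$$
F_\infty=\lim_{T\to\infty}I_T/T\preceq I_{\rm cat}. \tag{9}
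$$

*Let $\mathcal V=\int\pi\,v^{\mathsf T}F_\infty^{-1}v\,d\Lambda$. Every estimator computed from the complete strain obeys $\liminf_T T\mathcal E_T\ge\mathcal V$, while the estimator defined by Eq. (8) obeys*

$$
\lim_{K\to\infty}\lim_{T\to\infty}T\,\mathcal E_T(v\cdot\hat\Lambda)=\mathcal V . \tag{10}
$$

The proof is in Appendix C. The lower bound includes the posterior mean of an exact Bayesian fit of all overlapping events. A sufficiently large finite bank therefore comes within any chosen fraction of the asymptotic error of that fit.

Since $F_K\preceq F_\infty\preceq I_{\rm cat}$, the loss of a particular bank can be bounded from single-source integrals, without performing the joint fit.

## 6. Conclusions

Inference from the time-averaged SGWB spectrum has a mean squared error of order at least $T^{-2/3}$, and it is blind to some finite changes in the distant population. Averaging cosines of the filtered strain removes both limitations. It retains the practical features of Ref. [3]: a fixed data vector, a forward model that can be reweighted or emulated, and a Gaussian likelihood. Its mean squared error is of order $T^{-1}$, with a coefficient that approaches the optimum for the complete data.

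The rate and optimality results are asymptotic. We have performed no simulations, and we do not bound the number of filters needed for a given efficiency. The gain over one year of observation remains to be computed from Eqs. (4) and (6). We have also assumed stationary Gaussian noise of known spectrum and known waveforms of finite duration.

Theorem 1 concerns a fixed set of moments averaged over all the data. It does not apply after loud events are removed, or to the segment-by-segment likelihoods of Refs. [9, 10, 12]. The lower bound of Theorem 3 does apply to those methods, so none of them can have a smaller asymptotic error than the limit in Eq. (10).

## Appendix A. Proof of Theorem 1

Label the two populations by $\sigma=0,1$. Constants $c$ do not depend on $T$, $h$ or the populations.

**Nearby events.** Fix $b>0$ and a central time interval of length $H\lfloor T/2H\rfloor$. For large $T$, (A3) lets us split off from both populations the same Poisson process of *near events*. These have intensity $c_0a^{-4}dt\,da\,\nu(d\vartheta)$ on that interval and on $bT^{1/3}<a<2bT^{1/3}$. Their mean number tends to $7c_0/(48b^3)$.

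Write $a_i=T^{1/3}\beta_i$. The $\beta_i$ and the marks $(t_i\bmod H,\vartheta_i)$ are independent, with distributions that do not depend on $T$ or $\Lambda$. Let $z^\sigma$ be the rest of the data, including noise, coupled in any way that is independent of the near events.

With probability tending to one, no segment meets two near events. On that event,

$$
\frac{S_k^\sigma}{T^{d_k/3}}=\frac{S_k(z^\sigma)}{T^{d_k/3}}+\sum_i\beta_i^{d_k}P_k(t_i,\vartheta_i)+\sum_i\sum_{l=1}^{d_k-1}\frac{q^\sigma_{kil}\,\beta_i^l}{T^{(d_k-l)/3}}. \tag{A.1}
$$

Each $q^\sigma_{kil}$ is a polynomial with bounded coefficients in a bounded number of samples of $z^\sigma$. It is thus bounded in probability, uniformly in $T$ and $\Lambda$. Define

$$
\Delta_k=T^{-d_k/3}\,[S_k(z^1)-S_k(z^0)].
$$

**Smoothing.** The derivative of the middle term of Eq. (A.1) with respect to $\beta_i$ is the vector $U_i=(d_k\beta_i^{d_k-1}P_k(t_i,\vartheta_i))_k$. If $\xi\cdot U_i=0$ almost surely, the coefficient of each power of $\beta_i$ vanishes, and non-redundancy gives $\xi=0$. Independent copies of $U_i$ therefore eventually span $\mathbb R^K$. The probability that a given number of copies span is independent of $b$, which only rescales the coordinates.

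Choose $b$ small. With probability at least $1-\epsilon$, there are then $K$ near events for which $\det(U_{i_1},\dots,U_{i_K})$ is a nonzero polynomial in their amplitudes. Select the first such set. The selection depends only on the marks.

Condition on everything except the selected amplitudes $\beta\in(b,2b)^K$. Up to a translation common to both populations, Eq. (A.1) reads $\Phi(\beta)+\zeta^\sigma(\beta)$. Here $\Phi$ is a polynomial map determined by the marks, with nonzero Jacobian almost everywhere. The maps $\zeta^\sigma$ are polynomials of bounded degree. Their coefficients tend to zero in probability, apart from the constant term $\Delta$ in $\zeta^1$.

The law of $\Phi(\beta)+\zeta(\beta)$ converges in total variation to that of $\Phi(\beta)$ as the coefficients of $\zeta$ tend to zero (cf. Ref. [19]). To see this, cover all but an arbitrarily small part of $(b,2b)^K$ by finitely many cubes, on each of which the derivative of $\Phi$ is close to a fixed invertible matrix. On each cube, $\Phi+\zeta$ is injective for small $\zeta$. The image densities converge almost everywhere by change of variables, and hence in $L^1$ by Scheffé's lemma.

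The joint law of the number of near events and their marks converges in total variation. We can thus choose $\omega>0$ such that, outside an event of probability $\epsilon$, every $\zeta$ with coefficients below $2\omega$ changes the law by at most $\epsilon$. Averaging over the conditioning gives, for large $T$ and uniformly in the populations,

$$
\mathrm{TV}_T(\Lambda,\Lambda')\le5\epsilon+\Pr(|\Delta|>\omega). \tag{A.2}
$$

**Part (a).** Couple the remaining data as $z^\sigma=z+e^\sigma$. The common part $z$ contains the noise and the events of intensity $\min(\mu_\Lambda,\mu_{\Lambda'})$, with the near part removed. The independent strain $e^\sigma$ comes from the excess intensity of population $\sigma$, which by (A1) is at most $c|\Lambda-\Lambda'|\mu_*$. Since $\int a^2d\mu_*<\infty$,

$$
\mathbb E|z_t|^2\le c,\qquad \mathbb E|e^\sigma_t|+\mathbb E|e^\sigma_t|^2\le c\,hT^{-1/3}.
$$

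Let $Z_j$ and $E_j^\sigma$ be the corresponding segments, and let $M=\max_{j,\sigma}(|Z_j|+|E_j^\sigma|)$. Homogeneity gives

$$
|S_k(z^\sigma)-S_k(z)|\le c\,M^{d_k-2}\sum_j|E^\sigma_j|\,(|Z_j|+|E^\sigma_j|).
$$

The sum has mean at most $c\,hT^{2/3}$.

A segment meets a Poisson number $n$ of events. By (A1), their amplitudes add to more than $s$ with probability at most $c\,\mathbb E(n^4)s^{-3}$. A union bound, including the Gaussian noise, gives $M\le M_0T^{1/3}$ with probability $1-\epsilon$, for some $M_0\ge1$ independent of $h\le1$. Markov's inequality then yields

$$
\Pr(|\Delta|>\omega)\le\epsilon+c\,M_0^{\max_k d_k-2}\,h/\omega\le2\epsilon
$$

for small $h$. As $\epsilon$ is arbitrary, Eq. (A.2) proves the first claim.

Now choose $h$ so that the total variation distance is at most $1/2$, and put $\delta=hT^{-1/3}$. Any real number has squared distances from $v\cdot\Lambda$ and $v\cdot\Lambda+\delta$ that add to at least $\delta^2/2$. The squared-error risks at $\Lambda$ and $\Lambda+\delta v$ therefore add to at least $\delta^2/4$. Integrate against $\min[\pi(\Lambda),\pi(\Lambda+\delta v)]$, whose integral tends to one. This gives $\liminf T^{2/3}\mathcal E_T\ge h^2/8$.

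**Part (b).** Use the same coupling. The excess events now have bounded amplitudes, so $e^\sigma$ has moments of all orders. It has zero mean by sign symmetry.

For quadratic $Q_k$, the difference $Q_k(Z_j+E_j^\sigma)-Q_k(Z_j)$ is $Q_k(E_j^\sigma)$ plus a bilinear term of zero mean. By Campbell's theorem, $\mathbb EQ_k(E_j^1)-\mathbb EQ_k(E_j^0)$ is the difference of the two mean spectra, which vanishes. Thus $S_k(z^1)-S_k(z^0)$ is a sum of $O(T)$ centered terms with bounded variances and a finite range of dependence. Hence $\Delta=O_P(T^{-1/6})$, and Eq. (A.2) finishes the proof. ∎

## Appendix B. Proof of Theorem 2

**Separation.** Let $\lambda$ be either $\mu_\Lambda-\mu_{\Lambda'}$ or $v\cdot\nabla\mu_\Lambda$. Suppose that $\int\psi_g\,d\lambda=0$ for every member of a complete list. The function $\psi_g$ is invariant under shifts and sign reversal of $g$, and is bounded and continuous in $g$ on each window. The integral therefore vanishes for every filter.

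Restrict the waveforms to a window of $L$ samples. The events that can reach this window induce a finite, symmetric signed measure on $\mathbb R^{mL}$. Its integral against $1-\cos(g\cdot x)$ vanishes for all $g$. Its Fourier transform is thus constant, so it is concentrated at the origin.

A waveform is determined by its restriction to any window extending $D$ samples on both sides of one of its nonzero samples. The signed intensity of nonzero waveforms therefore vanishes. By (A2), this forces $\Lambda=\Lambda'$ or $v=0$.

**A finite bank suffices.** We claim that, for some $K_0$ and $c>0$, the first $K_0$ filters satisfy

$$
|Y(\Lambda)-Y(\Lambda')|\ge c\,|\Lambda-\Lambda'|\quad\text{on }\mathcal D. \tag{B.1}
$$

Otherwise, for each $K$ there is a pair violating this inequality with $c=1/K$. Pass to a subsequence along which both points and the direction of their difference converge. If the limits differ, every $Y_k$ agrees at those limits. If they coincide, every $Y_k$ has zero derivative in the limiting direction, because it is $C^1$ and $\mathcal D$ is convex. Both cases contradict separation.

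**Limit distribution.** The sequence $(\cos y^k_t)_k$ is bounded and stationary, with a finite range of dependence. It therefore obeys the central limit theorem [20]. Proposition 1 and the delta method give

$$
\sqrt T\,[\hat Y-Y(\Lambda)]\Rightarrow\mathcal N(0,\Sigma).
$$

Expanding the fourth power of the sum also gives $\mathbb E|\hat C-C|^4\le c/T^2$, uniformly in $\Lambda$.

The eigenvalues of $\Sigma$ are bounded above and away from zero on $\mathcal D$, and $\hat Y$ is a Lipschitz function of $\hat C$. The minimizing properties of $\tilde\Lambda$ and $\hat\Lambda$, together with Eq. (B.1), imply

$$
|\tilde\Lambda-\Lambda|+|\hat\Lambda-\Lambda|\le c\,|\hat C-C(\Lambda)|. \tag{B.2}
$$

Both estimators are therefore consistent at rate $T^{-1/2}$. At an interior point, the first-order condition for Eq. (8) gives

$$
\sqrt T(\hat\Lambda-\Lambda)=F_K^{-1}J^{\mathsf T}\Sigma^{-1}\sqrt T\,[\hat Y-Y(\Lambda)]+o_P(1).
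$$

It also gives $\chi^2(\Lambda)-\chi^2(\hat\Lambda)=T(\hat\Lambda-\Lambda)^{\mathsf T}F_K(\hat\Lambda-\Lambda)+o_P(1)$. These relations prove both distributional limits.

Finally, Eq. (B.2) bounds the fourth moment of $\sqrt T(\hat\Lambda-\Lambda)$ uniformly in $T$ and $\Lambda$. Its second moments thus converge, and dominated convergence permits integration against $\pi$. ∎

## Appendix C. Proof of Theorem 3

**The score.** The samples $x_1,\dots,x_T$ depend on the events in an interval of length $T+D$. Relative to the fiducial process, this event list has density

$$
\exp\Big[-(T+D)\int(w_\Lambda-1)\,d\mu_*\Big]\prod_iw_\Lambda(\Theta_i).
$$

By (A1), this density and its Lipschitz constant grow at most exponentially with the number of events, so we may differentiate under expectations. Its logarithmic gradient has mean zero and covariance $(T+D)I_{\rm cat}$.

Let $\ell_T$ be the conditional expectation of that gradient given the strain. For every bounded function $f$ of the strain, $\mathbb E_\Lambda f$ is $C^1$, and

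$$
\nabla\mathbb E_\Lambda f=\mathbb E_\Lambda[f\ell_T],\qquad 
I_T=\mathbb E_\Lambda[\ell_T\ell_T^{\mathsf T}]\preceq(T+D)I_{\rm cat}. \tag{C.1}
$$

Every odd bounded $f$ has zero mean for all $\Lambda$. Hence $\ell_T$ is orthogonal to odd functions, and is an even function of the strain.

**Upper bound on $F_K$.** We have

$$
v^{\mathsf T}F_Kv=\max_{\xi\ne0}\frac{(\xi^{\mathsf T}Jv)^2}{\xi^{\mathsf T}\Sigma\xi}, \tag{C.2}
$$

so $F_K$ increases with $K$. Apply Eq. (C.1) to $f=\sum_k\xi_k\hat C_k/C_k$, holding the denominators at their values at the chosen $\Lambda$. Then $v\cdot\nabla\mathbb Ef=-\xi^{\mathsf T}Jv$ and $T\,\mathrm{Var}f\to\xi^{\mathsf T}\Sigma\xi$. The Cauchy–Schwarz inequality gives

$$
v^{\mathsf T}F_Kv\le\liminf_T v^{\mathsf T}I_Tv/T\le v^{\mathsf T}I_{\rm cat}v. \tag{C.3}
$$

In particular, $F_\infty=\lim_KF_K$ exists.

**Lower bound on $F_\infty$.** Fix $L$. Let $f$ be a finite linear combination of functions $\cos(g\cdot x)$ of $L$ consecutive samples, where each $g$ belongs to the list up to shift and sign. Let $f_t$ be its time translates.

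Splitting times into residue classes modulo $W=L+D$ writes $\sum_{t=1}^{nW}f_t$ as $W$ sums, each of $n$ independent terms. Minkowski's inequality bounds its variance by $W^2n\,\mathrm{Var}f$. The limiting variance per unit time is therefore at most $W\,\mathrm{Var}f$.

This limiting variance and the mean of $f$ are both unchanged by shifting individual filters. Equation (C.2) thus gives

$$
\big(\mathbb E[f\,v\cdot\ell_L]\big)^2\le(v^{\mathsf T}F_\infty v)\,(L+D)\,\mathrm{Var}f . \tag{C.4}
$$

Together with constants, these functions $f$ are dense among the even square-integrable functions. Indeed, an even function orthogonal to all of them defines a finite signed measure whose Fourier transform vanishes on a dense set, and hence everywhere. We may therefore let $f\to v\cdot\ell_L$ in Eq. (C.4), obtaining

$$
I_L\preceq(L+D)F_\infty\quad\text{for every }L. \tag{C.5}
$$

Equations (C.3) and (C.5) prove Eq. (9).

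**Lower bound for all estimators.** We use the weighted van Trees argument [21]. We may assume that $\hat\theta$ is bounded, since projecting it onto the range of $v\cdot\Lambda$ cannot increase its error. Let $\varphi(\Lambda)$ be a $C^1$ vector field with compact support in $\{\pi>0\}$. Integration by parts and Eq. (C.1) give

$$
\int\pi\,\varphi\cdot v\,d\Lambda=\int\pi\,\mathbb E_\Lambda\Big[(\hat\theta-v\cdot\Lambda)\Big(\varphi\cdot\ell_T+\frac{\nabla\cdot(\pi\varphi)}{\pi}\Big)\Big]d\Lambda .
$$

The Cauchy–Schwarz inequality, $\mathbb E\ell_T=0$ and Eq. (C.5) imply

$$
\mathcal E_T\ge\frac{\big(\int\pi\,\varphi\cdot v\,d\Lambda\big)^2}{(T+D)\int\pi\,\varphi^{\mathsf T}F_\infty\varphi\,d\Lambda+\int[\nabla\cdot(\pi\varphi)]^2/\pi\,d\Lambda}.
$$

The matrix $F_\infty$ is measurable and bounded. It is uniformly positive because $F_\infty\succeq F_{K_0}$ and Eq. (B.1) holds. First let $T\to\infty$, and then let $\varphi\to F_\infty^{-1}v$ in $L^2(\pi)$. This gives $\liminf_TT\mathcal E_T\ge\mathcal V$.

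Finally, $v^{\mathsf T}F_K^{-1}v$ decreases to $v^{\mathsf T}F_\infty^{-1}v$ and is bounded for $K\ge K_0$. Theorem 2 and dominated convergence give Eq. (10). ∎
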